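\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\ZF}{\textup{ZF}}
\newcommand{\ZFC}{\textup{ZFC}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\LQ}{\mathcal{L}(Q)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainA}{Theorem \ref{main}}
\newtheorem*{mainB}{Corollary \ref{cases}}
\newtheorem*{mainC}{Theorem \ref{sharp}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

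\begin{document}

\title{Acceptability above the reals without iterability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunningham, extending a theorem of Dodd and Jensen, showed that iterable real premice are acceptable above the reals. We replace iterability by a condition on the order types of the sets of measure one. Working in $\ZF$ and above an arbitrary transitive set, we prove that a premouse is acceptable whenever each countable set in its measure contains a fixed point of its own enumeration. Cunningham's theorem follows by passing to the $\omega_1$th iterate. It also follows that, in any premouse whatever, acceptability can fail only in the last countably many levels. These countable bounds are optimal. Assuming that $0^\sharp$ exists, we give a model of $\ZFC$ in which real premice fail to be acceptable at arbitrarily large countable distances from the top, despite any prescribed countable amount of iterability.
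\end{abstract}

\maketitle

\section{Introduction}

Cunningham's real core model $K(\R)$ \cite{C95} is assembled from \emph{real premice}. These are structures $J_\alpha[\mu](\R)$ in which $\mu$ appears to be an $\R$-complete normal measure on an ordinal $\kappa$. Their fine structure \cite{C98} rests on \emph{acceptability}, a local and uniform version of the generalized continuum hypothesis. Roughly, if a level adds a subset of $\delta\times\R$, then for each $\xi\ge\delta$ every family of subsets of $\xi\times\R$ in that level is an image of $\xi\times\R$ in that level. The main result of \cite{C06} is the following extension of a theorem of Dodd and Jensen \cite[Lemma 5.21]{DJ}.

\begin{theorem}[Cunningham {\cite[Theorem 4.1]{C06}}]\label{old}
Every iterable real premouse is acceptable above the reals.
\end{theorem}

Acceptability is an internal property of a premouse, whereas iterability is an external property, strong enough to yield sharps. This suggests a question.

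\begin{question}[Q]
Which premice are acceptable? In particular, how much iterability is needed?
\end{question}

Our answer uses one new notion. A \emph{fixed point} of a set $H$ of ordinals is a $\beta\in H$ such that $H\cap\beta$ has order type $\beta$. We call a premouse \emph{thick} if every set in its measure is uncountable or has a fixed point. We allow an arbitrary transitive set $X\supseteq\omega$ in place of the reals, and we use no choice.

\begin{mainA}
Let $M$ be a premouse above $X$. If $M$ is thick, or has a $\Sigma_1$-elementary embedding into a thick premouse, then $M$ is acceptable.
\end{mainA}

Write $M^\gamma$ for the $\gamma$th level of $M$, and $\hgt(M)$ for the ordinal $\alpha$ such that $M=M^\alpha$.

\begin{mainB}
Let $M$ be a premouse above $X$, with measure $\mu$ on $\kappa$.
\begin{enumerate}
\item If the $\omega_1$th iterate of $M$ is well-founded, then $M$ is acceptable.
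\item If $\mu$ contains no countable set, for instance if $\operatorname{cf}(\kappa)>\omega$, then $M$ is acceptable.
\item $M^\gamma$ is acceptable whenever $\gamma+\omega_1\le\hgt(M)$ or $\gamma+\kappa<\hgt(M)$.
\item If $\hgt(M)$ is a multiple of $\omega_1$ or of $\kappa\cdot\omega$, then $M$ is acceptable.
\end{enumerate}
\end{mainB}

Part (1) contains Theorem \ref{old} and the Dodd--Jensen theorem, neither of which is used in our proof. The other parts do not assume even one well-founded ultrapower. For example, if there is a transitive model of $\ZFC$ with a measurable cardinal, then there is one in $L$. Its version of $L[\mu]$ is a thick premouse, although $L$ contains no iterable premouse.

One might now expect every premouse to be acceptable. We show that this is false.

\begin{mainC}
Assume that $0^\sharp$ exists. Then the following holds in an inner model of $\ZFC$. For every countable, additively indecomposable $\eta\ge\omega$ there is a real premouse $M$, with measure $\mu$ on $\kappa$, such that
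\begin{enumerate}
\item $\hgt(M)=\kappa+\eta$, and $M^{\kappa+2}$ is not acceptable above the reals;
\item every set in $\mu$ has order type at least $\eta$;
\item the $\eta$th iterate of $M$ is well-founded.
\end{enumerate}
\end{mainC}

Thus no countable ordinal can take the place of $\omega_1$ in any of the four parts of Corollary \ref{cases}, even for real premice.

Fine structure above the reals has been carried to much larger mice by Steel \cite{Steel}, and to operator mice above transitive sets by Schlutzenberg and Trang \cite{ST}. Schlutzenberg \cite{Sch} has reduced the hypothesis of the basic fine structural theorems for extender mice to normal iterability. In those hierarchies the proper levels of a premouse are sound by definition, and the theorems that sustain this requirement assume iterability. The levels of $J_\alpha[\mu](X)$ need not be sound. For this hierarchy the closest results known to us are those of \cite{DJ}, \cite[Chapter 11]{Dodd} and \cite{C06}.

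Our proof has several sources. Its last step adapts Silver's proof of the GCH in $L[\mu]$ \cite{Silver71}. In place of projecta and master codes we close under finitely many Skolem functions, a device that goes back to Boolos and Putnam \cite{BP}. Theorem \ref{generate} is our substitute for the Dodd--Jensen theorem that a mouse is an iterate of its core. The back-and-forth analysis of ordinals in subsection \ref{types} is classical (see \cite{Karp}), and it does the work of Dodd's full sequences of indiscernibles \cite[Chapter 7]{Dodd}. The tree argument in Section \ref{counter} is Silver's \cite{Silver70}; Gitman and Welch \cite{GW} use such trees to find partially iterable measures in $L$.

Section \ref{premice} develops the basic theory of premice above $X$. Section \ref{structure} analyzes a level at which a new bounded set appears. We prove Theorem \ref{main} in Section \ref{accept} and Theorem \ref{sharp} in Section \ref{counter}.

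\subsection{Preliminaries and notation}

Our background theory is $\ZF$. Fix a transitive set $X\supseteq\omega$. For an ordinal $\xi$ let
\[E_\xi=X^{<\omega}\times\xi^{<\omega}.\]
We code finite products of $\omega$, $X$, $\xi$ and $E_\xi$ into $E_\xi$ by concatenation, in a way that does not depend on $\xi$. Finite sequences of ordinals are well-ordered first by length and then lexicographically; ``least'' refers to this order.

Given a predicate $\mu$, \emph{rudimentary} means rudimentary in $\mu$. Let $S_\beta$ be the Jensen hierarchy relative to $\mu$, with transitive levels and $S_0=X$, and let $J_\gamma[\mu](X)=S_{\omega\gamma}$. An \emph{$X$-structure} is a structure
\[N=(J_\gamma[\mu](X),\in,\mu,X),\qquad\gamma\ge1,\]
where $\mu$ is restricted to the universe. We use the same letter for a structure and its universe. We put $\hgt(N)=\gamma$, write $o(N)$ for the set of ordinals in $N$, and call $N^\beta=J_\beta[\mu](X)$, for $1\le\beta\le\gamma$, the \emph{levels} of $N$. \emph{Definable} means first-order definable with parameters, unless we say otherwise.

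We use the following standard facts; see \cite[\S\S1--2]{Jensen}, \cite{Dodd} and \cite[\S1]{C95}. None of them depends on acceptability.
\begin{enumerate}
\item[(J1)] The rudimentary functions are generated by finitely many functions with $\Sigma_0$ graphs, and are closed under $\Sigma_0$ separation and the formation of images. Every definable subset of $N^\beta$ is a rudimentary function of $N^\beta$ and the parameters used.
\item[(J2)] The $X$-structures are the transitive models of a single $\Pi_2$ sentence in which the constant denotes $X$. A model of this sentence whose $X$ is standard is well-founded if its ordinals are, by induction along its $S$-hierarchy. The $S$- and $J$-hierarchies are uniformly $\Sigma_1$.
\item[(J3)] If the predicates of two $X$-structures agree on the intersection of their universes, then one is a level of the other.
\item[(J4)] One $\Sigma_1$ formula defines, in every $X$-structure $N$, a partial map $F$ from $E_{o(N)}$ onto $N$.
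\item[(J5)] Each $u\in N^{\beta+1}$ is a rudimentary function of $N^\beta$ and an element of $N^\beta$. Moreover, $u$ is included in the range of a function in $N^{\beta+1}$ with domain $N^\beta$.
\end{enumerate}

\section{Premice above a transitive set}\label{premice}

\subsection{Premice and acceptability}

\begin{definition}
A \emph{premouse above $X$} is an $X$-structure $M$ of height at least $2$, with a distinguished limit ordinal $\kappa\in M$, such that $\mu$ is an ultrafilter on $\pow(\kappa)\cap M$ which contains no bounded subset of $\kappa$, and which is normal and $X^{<\omega}$-complete for sequences in $M$.
\end{definition}

Let $M$ be a premouse. If $\la A_e:e\in E_\kappa\ra\in M$ is a sequence of sets in $\mu$, then
\begin{equation}\label{diag}
\{\beta<\kappa:\beta\in A_e\text{ for all }e\in E_\beta\}\in\mu.
\end{equation}
Otherwise almost every $\beta$ has a counterexample $(x,s)\in E_\beta$. Completeness lets us fix $x$ and the length of $s$, and normality then makes the least such $s$ constant almost everywhere, which is absurd.

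It follows that $\mu$ is $E_\xi$-complete in $M$ for every $\xi<\kappa$. It also follows that every map in $M$ from such an $E_\xi$ into $\kappa$ is bounded; we refer to this as the \emph{regularity} of $\kappa$. By regularity $\kappa=o(M^\kappa)$, and so $\mu\cap M^\kappa=\emptyset$. The levels $M^\gamma$ with $\gamma>\kappa$ are again premice. A \emph{bounded set} will mean a subset of $E_\delta$ for some $\delta<\kappa$.

\begin{definition}\label{defacc}
An $X$-structure $M$ is \emph{acceptable} if the following holds whenever $1\le\gamma<\hgt(M)$, $\delta<o(M^\gamma)$ and $\pow(E_\delta)\cap M^{\gamma+1}\not\subseteq M^\gamma$. For every $u\in M^{\gamma+1}$ there is a sequence
\[\la f_\xi:\delta\le\xi<o(M^\gamma)\ra\in M^{\gamma+1}\]
such that $f_\xi$ is a function on $E_\xi$ and $\pow(E_\xi)\cap u\subseteq\ran(f_\xi)$.
\end{definition}

\begin{remark}\label{translate}
Real premice are the case $X=V_{\omega+1}$, and the premice of \cite{DJ} are the case $X=\omega$, apart from the numbering of the finite levels. In \cite{C06} the definition has $\xi\times\R$ in place of $E_\xi$, and asks that $f_\xi$ be onto $\{\xi\}\cup(\pow(\xi\times\R)\cap u)$. Definition \ref{defacc} implies that version. Indeed, $\xi\times\R$ is coded into $E_\xi$, and $\R$ maps canonically onto $X^{<\omega}$. For infinite $\xi<\omega\gamma$, the structure $J_\gamma$ contains a map from $\xi$ onto $\xi^{<\omega}$ by \cite[Lemma 2.10]{Jensen}, and the sequence of the $<_L$-least such maps is definable over $J_\gamma$. Hence $M^{\gamma+1}$ contains a sequence of surjections $\xi\times\R\to E_\xi$ for $\xi<o(M^\gamma)$, where $0\times\R$ is read as $\R$. Adjusting the ranges is a rudimentary operation.
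\end{remark}

Write $Q\beta\,\varphi(\beta)$ for $\{\beta<\kappa:\varphi(\beta)\}\in\mu$. For $A\subseteq\kappa^l$, write $A\in\mu^l$ if $Q\beta_1\cdots Q\beta_l\,(\vec\beta\in A)$.

Iterated ultrapowers occur only in Corollary \ref{cases}(1) and Theorem \ref{sharp}(3). They are formed as in \cite[\S3.2]{C06}; \L o\'s's theorem for $\Sigma_0$ formulae follows from (J4), (J5) and completeness, whatever $X$ may be. We recall the standard facts (see \cite[\S2]{C95}). The maps $\pi_{0\eta}\colon M\to M_\eta$ are $\Sigma_1$-elementary, and well-founded iterates are premice. For limit $\eta$, each set in the measure of $M_\eta$ contains a final segment of the critical points $\kappa_i$, $i<\eta$. Every element of $M_\eta$ has the form $\pi_{0\eta}(f)(\kappa_{i_1},\dots,\kappa_{i_l})$ with $f\in M$ and $i_1<\dots<i_l<\eta$. An atomic statement about such elements holds just when the corresponding subset of $\kappa^l$ is in $\mu^l$.

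\subsection{The measure quantifier}

Let $\LQ$ be first-order logic with the added quantifier $Q$. The next lemma and its corollary are versions of results in \cite[\S3.4.3]{C06}.

\begin{lemma}\label{simple}
Let $\mu$ be any family of unbounded subsets of a limit ordinal $\kappa$ which contains the nonempty final segments of $\kappa$. Let $N=J_\gamma[\mu](X)\supseteq\kappa$. For every $\Sigma_0$ formula $\varphi$ and rudimentary $G_1,\dots,G_k$ there is a formula $\psi$ of $\LQ$ such that, for $\vec z\in N$,
\[\varphi(G_1(\vec z,N),\dots,G_k(\vec z,N))\iff N\models\psi(\vec z).\]
\end{lemma}

\begin{proof}
Call a formula \emph{restricted} if it is built from $\in$ and $=$ by connectives, bounded quantifiers and $Q$. The statement $y\in\kappa$ is equivalent to $Q\beta\,(y\in\beta)$, and $v\in\mu$ is equivalent to $v\subseteq\kappa\wedge Q\beta\,(\beta\in v)$. So both are restricted. Jensen's proof that rudimentary functions are simple \cite[\S1]{Jensen} now shows that restricted formulae are closed under substitution of rudimentary functions: the quantifier $Q$ commutes with substitution, and we have just dealt with the extra initial function $v\mapsto v\cap\mu$. Since $N$ is transitive, a restricted statement about $\vec z$ and $N$ is an $\LQ$ statement in $N$.
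\end{proof}

\begin{corollary}\label{predict}
Let $M$ be a premouse, let $\kappa\le\gamma<\hgt(M)$, and let $N=M^\gamma$. The subsets of $N$ in $M^{\gamma+1}$ are exactly those definable over $N$ in $\LQ$. They are all first-order definable provided that the relation $Q\beta\,\varphi(\beta,\vec z)$ is definable for every first-order $\varphi$. In particular, this is so if every definable subset of $\kappa$ belongs to $N$.\qed
\end{corollary}

For a map $g\colon E_\kappa\to N$, the \emph{diagram of $g$ below $\beta$} is the subset of $E_\beta$ coding the four relations
\[g(e)\in g(e'),\qquad g(e)=g(e'),\qquad g(e)\in\mu,\qquad g(e)=e'\]
on $E_\beta$. The next lemma takes the place of \cite[Lemma 4.9]{DJ} and \cite[Lemma 4.3]{C06}.

\begin{lemma}\label{local}
Let $M$ be a premouse, let $\kappa\le\gamma<\hgt(M)$, and let $N=M^\gamma$. Suppose that $g\in M$ maps $E_\kappa$ onto $N$, and that the diagram of $g$ below $\beta$ is in $N$ for every $\beta<\kappa$. Then every bounded set in $M^{\gamma+1}$ belongs to $N$.
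\end{lemma}

\begin{proof}
For a formula $\psi$ of $\LQ$ with $k$ free variables, let
\[B_\psi=\{\vec e\in(E_\kappa)^k:N\models\psi(g(\vec e\,))\}.\]
This set is in $M$. We show by induction on $\psi$ that $B_\psi\cap(E_\beta)^k\in N$ for all $\beta<\kappa$. Constants and parameters are handled by taking sections. The atomic case is the hypothesis, and connectives are trivial.

Let $\psi$ be $\exists y\,\chi$. By regularity there is a $\beta'\in[\beta,\kappa)$ such that every $\vec e\in B_\psi\cap(E_\beta)^k$ has a witness in $g[E_{\beta'}]$. Thus $B_\psi\cap(E_\beta)^k$ is obtained by projecting $B_\chi\cap(E_{\beta'})^{k+1}$.

Let $\psi$ be $Q\nu\,\chi$. By $E_\beta$-completeness there is a single $\nu<\kappa$ such that, for all $\vec e\in(E_\beta)^k$, we have $\vec e\in B_\psi$ if and only if $N\models\chi(\nu,g(\vec e\,))$. Choose $e_0$ with $g(e_0)=\nu$. Then $B_\psi\cap(E_\beta)^k$ is obtained from the section at $e_0$ of $B_\chi\cap(E_{\beta'})^{k+1}$, for any large $\beta'<\kappa$.

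Now let $a\subseteq E_\delta$ be in $M^{\gamma+1}$, with $\delta<\kappa$. By regularity, $E_\delta\subseteq g[E_\beta]$ for some $\beta\in[\delta,\kappa)$. By Corollary \ref{predict} and the induction, $g^{-1}[a]\cap E_\beta\in N$. The fourth relation of the diagram recovers $a$ from this set.
\end{proof}

\begin{corollary}\label{firstlevel}
In any premouse $M$, every bounded set in $M^{\kappa+1}$ belongs to $M^\kappa$.
\end{corollary}

\begin{proof}
Let $g$ be the map $F$ of $M^\kappa$, given the value $\emptyset$ where it is undefined. For $\beta<\kappa$, regularity bounds the witnesses to the $\Sigma_1$ definition of $F\restriction E_\beta$. Hence $g\restriction E_\beta\in M^\kappa$, and Lemma \ref{local} applies.
\end{proof}

\subsection{Hulls}

Let $N$ be an $X$-structure. For $n\ge1$ let $\la\psi^n_i(y,v):i<\omega\ra$ list the $\Pi_{n-1}$ formulae recursively. For $i<\omega$, $x\in X^{<\omega}$ and $v\in N$, put $h_n(i,x,v)=\la s,y\ra$, where $s$ is least such that, for some $y$,
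\begin{equation}\label{skolem}
N\models F(x,s)=y\ \wedge\ \psi^n_i(y,v).
\end{equation}
In all other cases the value of $h_n$ is $\emptyset$. Each $h_n$ is uniformly definable; its complexity will not matter.

For $n\ge0$, an \emph{$n$-term} is a term built from the rudimentary functions, the functions $h_1,\dots,h_n$, and constants for $X$, for its elements, and for the distinguished ordinal $\kappa$ if $N$ has one. Let $\Hull_n(Z)$ be the set of values of $n$-terms at elements of $Z$. By (J4) and the Tarski--Vaught test, $\Hull_n(Z)\prec_n N$ when $n\ge1$. Such a hull therefore collapses to an $X$-structure.

A pair $e=(x,s)\in E_\xi$ can code, in $x$, an $n$-term. Let $\ev_n(e,q)$ be the value of that term at $q$ and the entries of $s$, or $\emptyset$ if $x$ codes no suitable term. Since $N$ is closed under finite sequences, $\ev_n$ is uniformly definable, and
\[\Hull_n(\xi\cup\{q\})=\{\ev_n(e,q):e\in E_\xi\}.\]

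\begin{lemma}\label{absolute}
Let $n\ge0$ and $W=\Hull_{n+1}(Z)$. Suppose that $W\subseteq Y\prec_n N$ and that $Y$ collapses to an $X$-structure. Then every $(n+1)$-term with arguments in $W$ has the same value in $Y$ as in $N$.
\end{lemma}

\begin{proof}
The generating rudimentary functions have $\Sigma_0$ graphs, so we need only consider $h_k$ for $k\le n+1$. Its defining condition \eqref{skolem} is the conjunction of a $\Sigma_1$ formula and a $\Pi_{k-1}$ formula. It is absolute between $W$ and $N$, and it persists upwards along $W\prec_n Y\prec_n N$. So every solution in $Y$ is a solution in $N$. The least solution in $N$, if there is one, lies in $W$ and hence is a solution in $Y$.
\end{proof}

Taking $Y=W$, we see that $m$-terms are computed correctly inside $\Hull_m(Z)$ for $m\ge1$. Consequently the collapse of such a hull commutes with $m$-terms, and so does any isomorphism between two such hulls that preserves the constants.

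\begin{lemma}\label{collapse}
Let $N=M^\gamma$ be a level of a premouse and let $\delta<o(N)$. Assume that $\gamma\le\kappa$ or $\delta\ge\kappa$. Suppose that $m\ge1$ and that some $b\subseteq E_\delta$ with $b\notin N$ is definable over $\Hull_m(\delta\cup\{q\})$. Then $N=\Hull_m(\delta\cup\{\bar q\})$ for some $\bar q$.
\end{lemma}

\begin{proof}
Either $\mu\cap N=\emptyset$, or the hull includes $\kappa+1$ and its collapse moves no subset of $\kappa$. By (J3) the hull collapses to a level of $N$. Since $b$ is definable over that level, the level is $N$. Let $\bar q$ be the image of $q$.
\end{proof}

\section{Levels that add a bounded set}\label{structure}

Throughout this section $M$ is a premouse, $\kappa<\gamma<\hgt(M)$, and $N=M^\gamma$. We assume that \emph{some bounded set belongs to $M^{\gamma+1}\setminus N$.} Our aim is to show that, when $M$ is thick, $N$ is generated by a definable set of indiscernibles together with a bounded set of ordinals and one parameter.

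\subsection{Indiscernibles}

Call $n\in\omega$ \emph{tame} if
\[\{e\in E_\kappa:N\models\varphi(\tau(e,q))\}\in N\]
for every $\Sigma_n$ formula $\varphi$, every $n$-term $\tau$ and every $q\in N$. By (J1), $0$ is tame. If every $n$ were tame, then Corollary \ref{predict} would put every subset of $E_\kappa$ in $M^{\gamma+1}$ into $N$. So we may fix a tame $n$ such that $m=n+1$ is not tame.

A set witnessing that $m$ is not tame is definable over $\Hull_m(\kappa\cup\{q\})$ for some $q$. By Lemma \ref{collapse} and (J4), there is a finite sequence $p$ of ordinals such that
\[N=\Hull_m(\kappa\cup\{p\}).\]
Fix the least such $p$. Let $g(e)=\ev_m(e,p)$ for $e\in E_\kappa$. By Lemma \ref{local}, the diagram of $g$ below $\beta$ is not in $N$ once $\beta<\kappa$ is large enough.

For a $\Sigma_n$ formula $\varphi$, an $n$-term $\tau$ and $w\in N$, tameness gives
\[A(\varphi,\tau,w)=\{\vec\beta\in\kappa^l:N\models\varphi(\tau(w,\vec\beta))\}\in N.\]
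The map $(\varphi,\tau,w)\mapsto A(\varphi,\tau,w)$ is definable over $N$, and the pairs $(\varphi,\tau)$ are coded in $E_0$. By \eqref{diag}, the set $g[E_\alpha]$ is closed under this map for almost every $\alpha$. We may therefore fix $\alpha<\kappa$ with the following properties, where $W=g[E_\alpha]=\Hull_m(\alpha\cup\{p\})$:
\begin{itemize}
\item the diagram $T$ of $g$ below $\alpha$ is not in $N$;
\item $A(\varphi,\tau,w)\in W$ whenever $w\in W$.
\end{itemize}
For $Z\subseteq\kappa$ put $\cl(Z)=\Hull_m(\alpha\cup Z\cup\{p\})$. The following lemma says that, over $W$, the last Skolem function is redundant.

\begin{lemma}\label{redundant}
For every $Z\subseteq\kappa$, $\cl(Z)=\Hull_n(W\cup Z)$.
\end{lemma}

\begin{proof}
We begin with $Z=\kappa$. Let $Y=\Hull_n(W\cup\kappa)$.

\begin{claim}
$Y\prec_n N$, and $Y$ collapses to an $X$-structure.
\end{claim}

\begin{proof}[Proof of Claim]
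Only $n=0$ needs an argument. In that case $Y$ consists of the values $f(\vec\beta)$ of functions $f\in W$ whose domain is some $\kappa^l$. Let $N'$ be the union of those $S_\nu$ that belong to $W$. Since $W\prec_1N$, this is a level of $N$ which includes $W$, and hence $Y$. It suffices to show that $Y\prec_1N'$.

Suppose that $\psi$ is $\Sigma_0$ and that $\psi(y,f(\vec\beta))$ holds, with $y\in S_\nu\in W$. By (J4), (J5) and $W\prec_1N$, there is a function $g_0\in W$ whose domain is included in $E_{o(N)}$ and whose range includes $S_\nu$. Fix $x$ such that $y=g_0(x,s)$ for some $s$. For $\vec\xi\in\kappa^l$ let $f'(\vec\xi)=g_0(x,s')$, where $s'$ is least such that $\psi(g_0(x,s'),f(\vec\xi))$; let $f'(\vec\xi)=\emptyset$ if there is no such $s'$. Then $f'$ is obtained rudimentarily from elements of $W$. So $f'(\vec\beta)$ is a witness in $Y$.
\end{proof}

Let $\pi\colon P\to Y$ invert the collapse, and let $\pi(\bar p)=p$. Since $\kappa+1\subseteq Y$, the structure $P$ is a level of $N$. By Lemma \ref{absolute}, $\pi^{-1}[W]=\Hull_m^P(\alpha\cup\{\bar p\})$ and $T$ is definable over $P$. Hence $P=N$. Now
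\[N=\Hull_n(\pi^{-1}[W]\cup\kappa)=\Hull_m(\kappa\cup\{\bar p\}).\]
As $\bar p\le p$, minimality gives $\bar p=p$. So $\pi^{-1}[W]=W$, and $N=\Hull_n(W\cup\kappa)$.

Now let $Z$ be arbitrary and let $Y=\Hull_n(W\cup Z)$. We must show that $Y$ is closed under $h_m$. Suppose that $v\in Y$ and $h_m(i,x,v)=\la s,y\ra$, and let $t$ witness the $\Sigma_1$ statement $F(x,s)=y$. By the first part there are $n$-terms $\tau,\sigma$ and a $w\in W$ such that
\[v=\tau(w,\vec\xi),\qquad\la s,y,t\ra=\sigma(w,\vec\beta),\]
with $\vec\xi$ from $Z$ and $\vec\beta\in\kappa^l$. Let $B$ be the set of all $\vec\nu\in\kappa^l$ for which $\sigma(w,\vec\nu)$ is a triple $\la s',y',t'\ra$ such that $t'$ witnesses $F(x,s')=y'$ and $\psi^m_i(y',v)$ holds. This is a $\Pi_n$ condition. So $B$ is the section at $\vec\xi$ of a set in $W$, and $B\in Y$.

Likewise, $W$ contains the relation on $\kappa^l$ that compares the first coordinates of $\sigma(w,\vec\nu)$ and $\sigma(w,\vec\nu\,')$. Among the $\vec\nu\in B$ that minimize this coordinate, take the least. It is a rudimentary function of elements of $Y$, so it lies in $Y$. The first two coordinates of $\sigma(w,\vec\nu)$ are $s$ and $y$, and therefore $\la s,y\ra\in Y$.
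\end{proof}

Define
\[D=\{\beta\in[\alpha,\kappa):\beta\in A\text{ for all }A\in\mu\cap\cl(\beta)\}.\]
This set is definable over $N$, and $D\in\mu$ by \eqref{diag}.

\begin{lemma}\label{indisc}
Let $\alpha\le\beta<\kappa$, and let $\vec d$ and $\vec d'$ be increasing $l$-tuples from $D\setminus\beta$.
\begin{enumerate}
\item There is an isomorphism from $\cl(\beta\cup\vec d\,)$ onto $\cl(\beta\cup\vec d')$ which is the identity on $\cl(\beta)$ and sends $\vec d$ to $\vec d'$.
\item If $Z\subseteq d_1$, $\nu<d_1$ and $\nu\in\cl(Z\cup\vec d\,)$, then $\nu\in\cl(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\subseteq\kappa^l$ in $\cl(d_1)$ we have
\begin{equation}\label{product}
\vec d\in A\iff A\in\mu^l.
\end{equation}
Indeed, the section of $A$ at $(d_1,\dots,d_{l-1})$ and its complement lie in $\cl(d_l)$. So this section contains $d_l$ just when it is in $\mu$. The set of $(l-1)$-tuples whose sections are in $\mu$ is again in $\cl(d_1)$, and \eqref{product} follows by induction on $l$.

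(1) Send $\tau(w,\vec\xi,\vec d\,)$ to $\tau(w,\vec\xi,\vec d')$, where $\tau$ is an $n$-term, $w\in W$ and $\vec\xi<\beta$. An atomic statement about such values says that $\vec d$ belongs to the section at $\vec\xi$ of a set in $W$. By \eqref{product} the map is a well-defined isomorphism. By Lemma \ref{redundant} it has the stated domain and range.

(2) Write $\nu=\tau(w,\vec\xi,\vec d\,)$ with $\tau$ an $n$-term, $w\in W$ and $\vec\xi$ from $Z$. The set
\[A=\{(\nu',\vec\beta)\in\kappa^{1+l}:\tau(w,\vec\xi,\vec\beta)=\nu'\}\]
is in $\cl(Z)$. Its sections are pairwise disjoint, and its section at $\nu$ is in $\mu^l$ by \eqref{product}. So $\nu$ is a rudimentary function of $A$ and $\kappa$.
\end{proof}

\subsection{Copies}

For a set $H$ of ordinals and an ordinal $\zeta\ge1$, let
\[H^{(\zeta)}=\{\nu\in H:\otp(H\cap\nu)\text{ is a nonzero multiple of }\omega^\zeta\}.\]
If $H\in\mu$ then $H^{(1)}\in\mu$, since the predecessor function of $H$ is regressive and injective. For finite $k$ we have $H^{(k+1)}=(H^{(k)})^{(1)}$. Hence $H^{(k)}\in\mu$ whenever $H\in\mu$, and $H^{(k)}$ is definable over $N$ whenever $H$ is.

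\begin{definition}
Let $\alpha\le\beta<\kappa$. A \emph{$\beta$-copy} of $N$ consists of an $X$-structure $N^*$ with predicate $\mu^*$ and distinguished ordinal $\kappa^*$, an element $p^*$, and a nonempty set $C\subseteq\kappa^*\setminus\beta$ with no largest element, subject to the following conditions. Write $\cl^*(Z)=\Hull_m^{N^*}(\alpha\cup Z\cup\{p^*\})$.
\begin{enumerate}
\item $N^*=\cl^*(\beta\cup C)$.
\item For increasing tuples $\vec c$ from $C$ and $\vec d$ from $D\setminus\beta$ of the same length, there is an isomorphism from $\cl^*(\beta\cup\vec c\,)$ onto $\cl(\beta\cup\vec d\,)$ which fixes $X\cup\beta$ pointwise and sends $\kappa^*,p^*,\vec c$ to $\kappa,p,\vec d$.
\end{enumerate}
The copy is \emph{long} if $\kappa^*\ge\kappa$ and $C^{(k)}\setminus\nu$ has a fixed point for all $1\le k<\omega$ and $\nu<\kappa^*$.
\end{definition}

\begin{lemma}\label{copy}
Every $\beta$-copy has the following properties.
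\begin{enumerate}
\item If $c\in C$ and $A\in\cl^*(c)$ is a subset of $\kappa^*$, then $A\in\mu^*$ if and only if $c\in A$. Also $\cl^*(c)\cap\kappa^*=c$.
\item Let $Z\subseteq\beta$. If $\nu<\kappa^*$ is in $\cl^*(Z\cup C)$, then it is in $\cl^*(Z\cup(C\cap(\nu+1)))$.
\item $p^*$ is the least finite sequence of ordinals such that $N^*=\Hull_m(\kappa^*\cup\{p^*\})$.
\item The diagram of $e\mapsto\ev_m(e,p^*)$ below $\alpha$ is $T$, and $T\notin N^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any finitely many elements of $N^*$ lie in some $\cl^*(\beta\cup\vec c\,)$. They can therefore be moved into $N$ by an isomorphism that commutes with $m$-terms. A counterexample to (1), (2) or (3) is witnessed by finitely many elements. Moving them contradicts, respectively, the definition of $D$, Lemma \ref{indisc}(2), or the minimality of $p$. The first half of (4) holds because $\cl^*(\beta)\cong\cl(\beta)$. If $T\in N^*$, then $T$ would be moved to some $t\in N$ with $t\cap E_\alpha=T$, contrary to $T\notin N$.
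\end{proof}

The next lemma is the only place where thickness is used directly.

\begin{lemma}\label{long}
If $M$ is thick, then $N$ has a long $\beta$-copy for every $\beta\in[\alpha,\kappa)$.
\end{lemma}

\begin{proof}
\textsc{Case 1:} \emph{$\mu$ contains a countable set.} A fixed point of a set is also a fixed point of each of its supersets. Intersecting with the countable set, we see that every set in $\mu$ has a fixed point. Let $N^*$ be the collapse of $\cl(\beta\cup D)$, and let $C$ be the image of $D\setminus\beta$. This is a $\beta$-copy by Lemma \ref{indisc}(1). For $\nu<\kappa$, the set $(D\setminus\beta)^{(k)}\setminus\nu$ is in $\mu$, so it has a fixed point. The collapse does not move such fixed points. Thus $\kappa^*=\kappa$, and the collapse fixes unboundedly many $\nu\in D$. For each such $\nu$, a fixed point of $(D\setminus\beta)^{(k)}\setminus\nu$ is a fixed point of $C^{(k)}\setminus\nu$. So the copy is long.

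\smallskip
\textsc{Case 2:} \emph{every set in $\mu$ is uncountable.} We stretch the indiscernibles. Let $\Omega>o(N)$ be a limit cardinal. For finite $a\subseteq\Omega$ let $N_a$ be a copy of $\cl(\beta\cup\vec d\,)$, where $\vec d$ lists the first $|a|$ elements of $D\setminus\beta$, with these elements renamed $c_i$ for $i\in a$. By Lemma \ref{indisc}(1), the $N_a$ form a directed system whose maps are $\Sigma_m$-elementary and commute with $m$-terms.

Let $N^*$ be the direct limit. Each $N_a$ is $\Sigma_m$-elementary in $N^*$, so $N^*$ satisfies the sentence in (J2). Its $X$ and its ordinals below $\beta$ are standard. For $k\le m$, a solution in $N^*$ of the condition defining $h_k$ is a solution in some $N_b$. Hence $N^*$ and $N_a$ agree on $m$-terms with arguments in $N_a$.

We show that $N^*$ is well-founded. Its ordinals are an image of $[\Omega]^{<\omega}\times o(N)$, so they form a well-orderable set. If their natural order were ill-founded, we would therefore obtain a descending $\omega$-sequence without any use of choice. This sequence involves the $c_i$ only for $i$ in some countable $I\subseteq\Omega$. Since $D\setminus\beta$ is uncountable, there is an increasing map from $I$ into $D\setminus\beta$. By Lemma \ref{indisc}(1) it induces an embedding of $\bigcup\{N_a:a\in[I]^{<\omega}\}$ into $N$, which is impossible. So we may take $N^*$ to be transitive, and it is a $\beta$-copy with $C=\{c_i:i<\Omega\}$.

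Let $\lambda$ be a cardinal with $o(N)<\lambda<\Omega$. By Lemma \ref{copy}(2), the ordinal $c_i$ is an image of $[i]^{<\omega}\times o(N)$. Thus $c_i<\lambda$ for $i<\lambda$. By Lemma \ref{copy}(1) and (2), every ordinal below $c_\lambda$ is below some $c_i$ with $i<\lambda$. So $c_\lambda=\lambda$, and $\lambda$ is a fixed point of $C^{(k)}\setminus\nu$ for all $\nu<\lambda$. Since $C$ is unbounded in $\kappa^*$ by Lemma \ref{copy}(1), we have $\kappa^*=\Omega$, and the copy is long.
\end{proof}

\begin{lemma}\label{condense}
Let $N^*$ be a long copy. Suppose that $r\ge1$ and that $Y=\Hull_r^{N^*}(Z)$ includes $C^{(k)}\setminus\nu$ for some $1\le k<\omega$ and $\nu<\kappa^*$. Then $Y$ collapses to a level of $N^*$, and the collapse fixes $\kappa^*$.
\end{lemma}

\begin{proof}
Let $\pi\colon P\to Y$ invert the collapse. The fixed points of $C^{(k)}\setminus\nu$ are unbounded in $\kappa^*$, and $\pi$ fixes each of them. So $\pi(\kappa^*)=\kappa^*$. Let $A\subseteq\kappa^*$ be in $P\cap N^*$. Choose $c\in C$ with $\pi(c)=c$ so large that $A$ and $\pi(A)$ are in $\cl^*(c)$. By Lemma \ref{copy}(1),
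\[\pi(A)\in\mu^*\iff c\in\pi(A)\iff c\in A\iff A\in\mu^*.\]
Thus the predicates of $P$ and $N^*$ agree on $P\cap N^*$. Since $o(P)\le o(N^*)$, the lemma follows from (J3).
\end{proof}

\begin{theorem}\label{generate}
If $M$ is thick, then $N=\cl(D)$. Thus $N$, with the set $D$, is an $\alpha$-copy of itself.
\end{theorem}

\begin{proof}
Since $N=\cl(\kappa)$, it suffices to show that each $\nu<\kappa$ is in $\cl(D)$. Choose $\beta\in[\alpha,\kappa)$ above $\nu$, and let $N^*$ be a long $\beta$-copy. Let $\pi\colon P\to\cl^*(C)$ invert the collapse, and put $\bar C=\pi^{-1}[C]$ and $\bar p=\pi^{-1}(p^*)$.

By Lemma \ref{condense}, $P$ is a level of $N^*$. The set $T$ is definable over $P$ and is not in $N^*$, so $P=N^*$. Hence $N^*=\Hull_m(\alpha\cup\bar C\cup\{\bar p\})$, and Lemma \ref{copy}(3) gives $\bar p=p^*$. By Lemma \ref{copy}(2), $\pi(\nu)\in\cl^*(C\cap(\pi(\nu)+1))$. Therefore
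\[\nu\in\cl^*(\bar C\cap(\nu+1)).\]

Let $c\in\bar C\cap(\nu+1)$. Then $c\ge\alpha$, since $\pi$ is the identity on $\alpha$. If $A\in\mu^*\cap\cl^*(c)$, then $\pi(A)\in\mu^*\cap\cl^*(\pi(c))$. So $\pi(c)\in\pi(A)$, that is, $c\in A$. The isomorphism $\cl^*(\beta)\cong\cl(\beta)$ fixes $c$ and $\nu$. It shows that every such $c$ is in $D$, and then that $\nu\in\cl(D)$.
\end{proof}

\subsection{Types of tuples of indiscernibles}\label{types}

For ordinals $\beta,\beta',\zeta$, write $\beta\equiv_\zeta\beta'$ if either $\beta=\beta'$, or both are at least $\omega^\zeta$ and they leave the same remainder on division by $\omega^\zeta$. These equivalence relations become finer as $\zeta$ grows.

Let $a=\{i_1<\dots<i_l\}$ be a subset of an ordinal $\theta$, and put $i_0=0$ and $i_{l+1}=\theta$. The \emph{gaps} of $a$ are the order types of the intervals $[i_j,i_{j+1})$ for $j\le l$. The \emph{$\zeta$-type} of $a$ in $\theta$ is the sequence of the $\equiv_\zeta$-classes of its gaps.

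\begin{lemma}\label{backforth}
Suppose that $a\subseteq\theta$ and $a'\subseteq\theta'$ have the same $(\zeta+1)$-type. For every finite $b$ with $a\subseteq b\subseteq\theta$ there is a $b'\subseteq\theta'$, of the same $\zeta$-type as $b$, such that the increasing bijection $b\to b'$ carries $a$ onto $a'$.
\end{lemma}

\begin{proof}
We treat each gap separately, and equal gaps need no argument. So let the two gaps be $\sigma+r$ and $\sigma'+r$, where $\sigma,\sigma'$ are nonzero multiples of $\omega^{\zeta+1}$ and $r<\omega^{\zeta+1}$. Suppose that the first is cut at $0=t_0\le t_1<\dots<t_l=\sigma+r$, and let $j$ be greatest with $t_j<\sigma$.

Replace each of the first $j$ pieces by an $\equiv_\zeta$-equivalent ordinal below $\omega^\zeta\cdot2$. This gives cut points $t'_0,\dots,t'_j<\omega^{\zeta+1}$. For $i>j$ write $t_i=\sigma+r_i$ and put $t'_i=\sigma'+r_i$. The pieces beginning at $t_j$ and at $t'_j$ each consist of a nonzero multiple of $\omega^{\zeta+1}$ followed by $r_{j+1}$, and the later pieces are equal.
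\end{proof}

For a sequence $\la c_i:i<\theta\ra$ and a finite $a\subseteq\theta$, let $c_a$ be the tuple of the $c_i$ with $i\in a$. Consider two $\alpha$-copies, with their sets of indiscernibles enumerated as $\la c_i:i<\theta\ra$ and $\la c'_i:i<\theta'\ra$. Expand their language by the $m$-terms and by constants for $p^*$ and the ordinals below $\alpha$. Then, for $\varphi$ of quantifier rank at most $k$ (counting bounded quantifiers),
\begin{equation}\label{EF}
\text{if $a$ and $a'$ have the same $k$-type, then }\varphi(c_a)\iff\varphi(c'_{a'}).
\end{equation}
For $k=0$ this follows from the definition of a copy. The inductive step is Lemma \ref{backforth}, because every witness to an existential quantifier is the value of a term at some $c_b$.

\begin{lemma}\label{homog}
Let $N^*$ be an $\alpha$-copy such that $\otp(C)$ is a multiple of $\omega^k$, where $1\le k<\omega$. Let $\varphi(v_0,v_1)$ have quantifier rank at most $k$, let $\nu<\kappa^*$, and let $z\in\cl^*(\nu)$. Then
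\[N^*\models\varphi(z,\vec c\,)\leftrightarrow\varphi(z,\vec c\,')\]
for all increasing finite sequences $\vec c,\vec c\,'$ of equal length from $C^{(k)}\setminus\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{copy}(2), $z$ is the value of a term at some $c_a$ from $C\cap\nu$. Adjoin to $a$ the indices of $\vec c$, or those of $\vec c\,'$. In either case all the new gaps are nonzero multiples of $\omega^k$. So the two resulting sets have the same $k$-type, and \eqref{EF} applies.
\end{proof}

Since each $D^{(k)}$ is unbounded in $\kappa$, the order type of $D$ is a multiple of every $\omega^k$. The same is true of $C$ in a long copy.

\begin{corollary}\label{definable}
If $M$ is thick, then every subset of $N$ in $M^{\gamma+1}$ is definable over $N$.
\end{corollary}

\begin{proof}
Let $\varphi$ be first-order and let $k$ be large enough for $\varphi$. By Theorem \ref{generate} and Lemma \ref{homog}, $Q\beta\,\varphi(\beta,z)$ holds if and only if $\varphi(d,z)$ holds for all sufficiently large $d\in D^{(k)}$. This condition on $z$ is definable. Now use Corollary \ref{predict}.
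\end{proof}

\begin{corollary}\label{extension}
Suppose that $M$ is thick and that $N^*$ is a long $\alpha$-copy. Then $D=C\cap\kappa$, and there is an elementary embedding $j\colon N\to N^*$ which is the identity on $X\cup\kappa$ and sends $\kappa,p$ to $\kappa^*,p^*$.
\end{corollary}

\begin{proof}
Let $\la d_i:i<\theta\ra$ and $\la c_i:i<\theta^*\ra$ enumerate $D$ and $C$. Since the copy is long, $\theta^*=\kappa^*\ge\theta$. For each term $\tau$ of the expanded language put $j(\tau(d_a))=\tau(c_a)$. Every finite $a\subseteq\theta$ has the same $k$-type in $\theta$ as in $\theta^*$, for all finite $k$. So $j$ is elementary by Theorem \ref{generate} and \eqref{EF}. By Lemma \ref{copy}(2), $\ran(j)$ includes the ordinal $c_i$ as a subset for each $i<\theta$. Since $D$ is unbounded in $\kappa$, the set $j[\kappa]$ is transitive. Hence $j\restriction\kappa$ is the identity and $d_i=c_i$ for $i<\theta$.
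\end{proof}

\section{Thick premice are acceptable}\label{accept}

\begin{theorem}\label{main}
Let $M$ be a premouse above $X$. If $M$ is thick, or has a $\Sigma_1$-elementary embedding into a thick premouse, then $M$ is acceptable.
\end{theorem}

Each level is treated on its own, with no induction. The first lemma covers every instance of Definition \ref{defacc} except those with $\delta<\kappa<\gamma$, and it holds for all premice. The second lemma covers what remains.

\begin{lemma}\label{above}
Let $M$ be any premouse, let $1\le\gamma<\hgt(M)$, and let $\delta<o(M^\gamma)$. Assume that $\gamma\le\kappa$ or $\delta\ge\kappa$, and that $\pow(E_\delta)\cap M^{\gamma+1}\not\subseteq M^\gamma$. Then every $u\in M^{\gamma+1}$ is included in the range of a function in $M^{\gamma+1}$ with domain $E_\delta$.
\end{lemma}

\begin{proof}
Let $N=M^\gamma$. We first find a definable $b\subseteq E_\delta$ that is not in $N$. If $\gamma<\kappa$, then $\mu\cap M^{\gamma+1}=\emptyset$ and the given new set is definable. The case $\gamma=\kappa$ is excluded by Corollary \ref{firstlevel}. Suppose that $\gamma>\kappa$, so that $\delta\ge\kappa$. If some definable subset of $\kappa$ is missing from $N$, let $b$ code it. Otherwise the given new set is definable, by Corollary \ref{predict}.

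Say that $b$ is $\Sigma_m$ in the parameter $q$, with $m\ge1$. By Lemma \ref{collapse} there is a $\bar q$ such that the definable map $e\mapsto\ev_m(e,\bar q)$ takes $E_\delta$ onto $N$. Now apply (J5).
\end{proof}

\begin{lemma}\label{below}
Let $M$ be a thick premouse and let $\delta<\kappa<\gamma<\hgt(M)$. Assume that $\pow(E_\delta)\cap M^{\gamma+1}\not\subseteq M^\gamma$. Then for every $u\in M^{\gamma+1}$ there is a sequence $\la f_\xi:\delta\le\xi<\kappa\ra\in M^{\gamma+1}$ such that $f_\xi$ is a function on $E_\xi$ and $\pow(E_\xi)\cap u\subseteq\ran(f_\xi)$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{structure} for $N=M^\gamma$. Let $a\subseteq E_\delta$ be in $M^{\gamma+1}\setminus N$. By Corollary \ref{definable}, $a$ is defined over $N$ by some formula $\varphi(v,q)$.

By (J5) there is a function $G\in M^{\gamma+1}$ with domain $N$ and $u\subseteq\ran(G)$. The relation $e\in G(z)$ on $N$ is also definable. Absorbing the parameter into $z$, we obtain a formula $\chi$ such that every subset of $E_\kappa$ in $u$ has the form $\{e:N\models\chi(e,z)\}$ for some $z\in N$.

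Choose $r\ge1$ so that $\varphi$ and $\chi$ are $\Sigma_r$. Let $k\ge1$ be large enough for Lemma \ref{homog} to apply to the formula
\[\chi(e,\ev_r(e',\la q,\vec c\,\ra)),\]
regarded as a formula in $\la e,e',q\ra$ and $\vec c$. Choose $\nu<\kappa$ with $q\in\cl(\nu)$. For $\xi<\kappa$ put $\xi'=\max(\xi,\nu)$, and let $\vec d(\xi,l)$ list the first $l$ elements of $D^{(k)}\setminus\xi'$. For $\delta\le\xi<\kappa$, $l<\omega$ and $e'\in E_\xi$, define
\[f_\xi(l,e')=\{e\in E_\xi:N\models\chi(e,\ev_r(e',\la q,\vec d(\xi,l)\ra))\}.\]
The relation $e\in f_\xi(l,e')$ is definable over $N$, so the sequence of these functions is in $M^{\gamma+1}$. Since $\omega\times E_\xi$ is coded into $E_\xi$, it remains only to show that $\ran(f_\xi)$ includes $\pow(E_\xi)\cap u$.

Let $N^*$ be a long $\alpha$-copy, and let $j\colon N\to N^*$ be as in Corollary \ref{extension}. By elementarity, $\varphi(v,j(q))$ defines $a$ over $N^*$, and $a\notin N^*$. Fix $\xi\in[\delta,\kappa)$ and let
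\[Y=\Hull_r^{N^*}\bigl(\xi\cup\{j(q)\}\cup(C^{(k)}\setminus\xi')\bigr).\]
By Lemma \ref{condense}, $Y$ collapses to a level of $N^*$. Since $a$ is definable over that level, the level is $N^*$. So the inverse of the collapse is a $\Sigma_r$-elementary map $\pi\colon N^*\to N^*$ which has range $Y$ and is the identity on $E_\xi$.

Now let $b\in\pow(E_\xi)\cap u$, say $b=\{e:N\models\chi(e,z)\}$. Since $\pi(j(z))\in Y$, we can write
\[\pi(j(z))=\ev_r(e',\la j(q),\vec c\,\ra),\]
where $e'\in E_\xi$ and $\vec c$ is an increasing $l$-tuple from $C^{(k)}\setminus\xi'$. For $e\in E_\xi$ we have
\begin{align*}
e\in b&\iff N^*\models\chi(e,\ev_r(e',\la j(q),\vec c\,\ra))&&\text{by applying $j$ and $\pi$}\\
&\iff N^*\models\chi(e,\ev_r(e',\la j(q),\vec d(\xi,l)\ra))&&\text{by Lemma \ref{homog}}\\
&\iff e\in f_\xi(l,e')&&\text{since $j$ is elementary.}
\end{align*}
The middle step uses $D=C\cap\kappa$ and $\la e,e',j(q)\ra\in\cl^*(\xi')$. Hence $b=f_\xi(l,e')$.
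\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $M$ be thick, and let $\gamma,\delta,u$ be as in Definition \ref{defacc}. If $\gamma\le\kappa$ or $\delta\ge\kappa$, take the function given by Lemma \ref{above} and extend it to each $E_\xi$ by the value $\emptyset$. If $\delta<\kappa<\gamma$, then Lemma \ref{below} gives the $f_\xi$ for $\xi<\kappa$. The new set is also a subset of $E_\kappa$, so Lemma \ref{above} gives the $f_\xi$ for $\xi\ge\kappa$. Thus $M$ is acceptable.

Now let $\sigma\colon M\to M'$ be $\Sigma_1$-elementary, with $M'$ thick. Let $\gamma,\delta,u$ be as in Definition \ref{defacc} for $M$. By (J2), the hypothesis of that definition holds in $M'$ for $\sigma(\gamma),\sigma(\delta),\sigma(u)$. So for some $k<\omega$ there is a suitable sequence in
\[S^{M'}_{\omega\sigma(\gamma)+k}=\sigma(S^M_{\omega\gamma+k}).\]
That $S^M_{\omega\gamma+k}$ contains a suitable sequence is a $\Sigma_0$ statement about $S^M_{\omega\gamma+k}$, $M^\gamma$, $\delta$ and $u$. It therefore holds in $M$.
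\end{proof}

We next show that a level is thick as soon as enough levels lie above it.

\begin{lemma}\label{room}
Let $M$ be a premouse and let $H\in\mu\cap M^\gamma$. If $\gamma+\otp(H)<\hgt(M)$, then almost every element of $H$ is a fixed point of $H$. In particular $\otp(H)=\kappa$.
\end{lemma}

\begin{proof}
Note that $\gamma>\kappa$. Let $\varepsilon$ be the increasing enumeration of $H$. We show by induction that $\varepsilon\restriction i\in M^{\gamma+i+1}$ for $i\le\otp(H)$. A successor step adds one pair. For limit $i$, the function $\varepsilon\restriction i$ is the union of the increasing maps in $M^{\gamma+i}$ from ordinals below $i$ onto initial segments of $H$. So it is definable over $M^{\gamma+i}$.

Thus $\varepsilon\in M$. Its inverse is injective and satisfies $\varepsilon^{-1}(\beta)\le\beta$. By normality, equality holds almost everywhere.
\end{proof}

\begin{corollary}\label{cases}
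Let $M$ be a premouse above $X$, with measure $\mu$ on $\kappa$.
\begin{enumerate}
\item If the $\omega_1$th iterate of $M$ is well-founded, then $M$ is acceptable.
\item If $\mu$ contains no countable set, for instance if $\operatorname{cf}(\kappa)>\omega$, then $M$ is acceptable.
\item $M^\gamma$ is acceptable whenever $\gamma+\omega_1\le\hgt(M)$ or $\gamma+\kappa<\hgt(M)$.
\item If $\hgt(M)$ is a multiple of $\omega_1$ or of $\kappa\cdot\omega$, then $M$ is acceptable.
\end{enumerate}
\end{corollary}

\begin{proof}
Each set in the measure of $M_{\omega_1}$ contains uncountably many critical points. So $M_{\omega_1}$ is thick, and this gives (1). In (2), $M$ itself is thick. In (3), either $\gamma\le\kappa$ and Lemma \ref{above} suffices, or $M^\gamma$ is thick by Lemma \ref{room}. In (4), the height of $M$ is a limit ordinal and (3) applies to every proper level.
\end{proof}

\section{Real premice that are not acceptable}\label{counter}

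\begin{theorem}\label{sharp}
Assume that $0^\sharp$ exists. Then the following holds in an inner model of $\ZFC$. For every countable, additively indecomposable $\eta\ge\omega$ there is a real premouse $M$, with measure $\mu$ on $\kappa$, such that
\begin{enumerate}
\item $\hgt(M)=\kappa+\eta$, and $M^{\kappa+2}$ is not acceptable above the reals;
\item every set in $\mu$ has order type at least $\eta$;
\item the $\eta$th iterate of $M$ is well-founded.
\end{enumerate}
\end{theorem}

In (1) we refute acceptability as defined in \cite{C06}, and hence also Definition \ref{defacc} (see Remark \ref{translate}). The plan is to build a premouse that adds a nonconstructible bounded set, inside a model where large successor cardinals of $L$ are not collapsed.

We may assume that $V=L[0^\sharp]$. Put $\lambda=\omega_2^L$ and $\alpha=\omega_4^L$. Let $\mathcal G$ be generic over $L$ for Namba forcing; it exists because $L_\alpha$ is countable. Under CH, Namba forcing adds no reals and makes $\omega_2$ have cofinality $\omega$ \cite[Theorem 28.10]{Jech}. In $L$ it has size $\aleph_3$. So $L[\mathcal G]$ has the same reals as $L$, it contains a sequence $\la b_k:k<\omega\ra$ cofinal in $\lambda$, and $\alpha$ is still a cardinal there. This is our inner model.

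Fix $\eta$ as in the theorem, countable in $L[\mathcal G]$, and put
\[\zeta=\omega\cdot(\eta+1),\qquad\theta=\omega^\zeta\cdot\eta.\]
In this section a \emph{term} is a Skolem term of $L$, with constants for the ordinals below $\alpha$.

\begin{lemma}\label{tree}
In $L[\mathcal G]$ there are an ordinal $\kappa$ with $L_\kappa\models\ZFC$ and an increasing sequence $\la d_i:i<\theta\ra$ above $\alpha$, cofinal in $\kappa$, such that:
\begin{enumerate}
\item $L_{d_i}\prec L_\kappa$ for each $i$;
\item increasing tuples $\vec d,\vec d'$ of equal length satisfy the same formulae in $L_\kappa$, with ordinal parameters below $\min(d_1,d'_1)$;
\item each $b_k$ is definable in $L_\kappa$ from finitely many $d_i$;
\item every element of $L_\kappa$ is the value of a term at some $d_a$;
\item for limit $i$, every element of $L_{d_i}$ is the value of a term at some $d_a$ with $a\subseteq i$.
\end{enumerate}
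\end{lemma}

\begin{proof}
Let $\Lambda=\omega_1^V$. The first $\theta$ Silver indiscernibles satisfy (1)--(3) with $L_\Lambda$ in place of $L_\kappa$.

In $L[\mathcal G]$, enumerate $\theta$ in order type $\omega$ and form the tree of finite attempts to build such a sequence. A node of length $l$ assigns ordinals in $(\alpha,\Lambda)$ to the first $l$ indices. It also assigns to each $k<l$ a formula and a finite set of indices, intended to define $b_k$. It must respect the order of the indices, and all instances of (1)--(3) that mention only ordinals already assigned. The tree has an infinite branch in $V$. By the absoluteness of well-foundedness it has one in $L[\mathcal G]$.

Let $L_\kappa$ be the collapse of the Skolem hull, in $L_\Lambda$, of $\alpha$ together with the ordinals on this branch. Let the $d_i$ be the images of those ordinals. Then (1)--(4) hold, and the sequence is cofinal by (1) and (4).

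For (5), let $y\in L_{d_i}$ and write $y=\tau(d_a,d_b)$ with $a\subseteq i$ and $b\cap i=\emptyset$. The set $y$ is definable from an ordinal below $d_i$. So (2) gives $\tau(d_a,d_b)=\tau(d_a,d_{b'})$ for $b'$ of the same size lying entirely above $b$. By indiscernibility, $\tau(d_a,d_{b''})=\tau(d_a,d_b)$ for $b''$ of the same size lying between $a$ and $i$.
\end{proof}

From now on we work in $L[\mathcal G]$. Let $D=\{d_i:i<\theta\}$. The set $D^{(\zeta)}$ is unbounded in $\kappa$ and has order type $\eta$. Let $\mu$ be the filter on $\kappa$ generated by its nonempty final segments. Put $X=V_{\omega+1}$, which belongs to $L_\alpha$, and let
\[P=J_{\kappa+\eta}[\mu](X).\]
Then $P^\kappa=L_\kappa$.

Call a relation $R$ on $L_\kappa$ \emph{$\rho$-invariant} if, for all terms $\vec\tau$, the truth value of $R(\vec\tau(d_a))$ depends only on the $\rho$-type of $a$ in $\theta$. The following closure properties hold.
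\begin{enumerate}
\item[(I1)] The $\rho$-invariant relations are closed under complements, arbitrary unions and substitution of terms. They are $\rho'$-invariant for all $\rho'\ge\rho$.
\item[(I2)] A projection of a $\rho$-invariant relation is $(\rho+1)$-invariant.
\item[(I3)] Let $R$ be $\rho$-invariant, with $\rho\le\zeta$. For $d\in D^{(\zeta)}$ above $d_a$, the truth value of $R(d,\vec\tau(d_a))$ is independent of $d$. The relation $Q\beta\,R(\beta,\vec z)$ is $\rho$-invariant.
\end{enumerate}
Here (I1) is clear, and (I2) follows from Lemmas \ref{backforth} and \ref{tree}(4). For (I3), adjoining the index of $d$ to $a$ replaces the last gap of $a$ by two nonzero multiples of $\omega^\zeta$. So the $\rho$-type of the enlarged set is determined by that of $a$.

For $\iota\le\eta$, a \emph{name of rank $\iota$} is a function on $L_\kappa$ of the form
\[t(\vec z)=G(\tau(\vec z),P^{\kappa+\iota_1},\dots,P^{\kappa+\iota_l}),\]
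where $G$ is rudimentary, $\tau$ is a term, and $\iota_1,\dots,\iota_l<\iota$. By (J5) and induction, the values of the names of rank $\iota$ are exactly the elements of $P^{\kappa+\iota}$.

\begin{lemma}\label{invariant}
Let $\iota\le\eta$, let $\vec t$ be names of rank $\iota$, and let $\varphi$ be a formula of $\LQ$ of quantifier rank $l$. Then the relation $P^{\kappa+\iota}\models\varphi(\vec t(\vec z))$ is $(\omega\iota+l)$-invariant. In particular, it is $\zeta$-invariant.
\end{lemma}

\begin{proof}
We use induction on $\iota$, and then on $\varphi$. Suppose first that $\varphi$ is atomic. Names of rank $0$ are terms, so the case $\iota=0$ is indiscernibility. At a limit $\iota$, finitely many names have a common smaller rank. By Lemma \ref{simple}, an atomic statement about names of rank $\iota+1$ is equivalent to an $\LQ$ statement in $P^{\kappa+\iota}$ about names of rank $\iota$. It is therefore $\omega(\iota+1)$-invariant.

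Connectives are handled by (I1), and $Q$ by (I3). Finally, $\exists y\,\psi(y,\vec t(\vec z))$ is the disjunction, over all names $t'$ of rank $\iota$, of the statements $(\exists z'\in L_\kappa)\,\psi(t'(z'),\vec t(\vec z))$. So (I1) and (I2) handle existential quantifiers.
\end{proof}

\begin{lemma}\label{newset}
$P$ is a real premouse, and $P^{\kappa+2}\setminus P^{\kappa+1}$ contains a set $a\subseteq\lambda\times\R$. This set is definable over $P^{\kappa+1}$ from $\kappa$ and elements of $L_\alpha$.
\end{lemma}

\begin{proof}
Let $\la A_e:e\in E_\kappa\ra=t(z)\in P$ be a sequence of subsets of $\kappa$, where $t$ is a name. By Lemma \ref{invariant}, $\beta\in t(z)(e)$ is a $\zeta$-invariant relation of $\beta$, $z$ and $e$. By (I3), each $A_e$ or its complement is in $\mu$. So $\mu$ is an ultrafilter on $\pow(\kappa)\cap P$.

Let $d\in D^{(\zeta)}$ lie above the indiscernibles used to generate $z$. By Lemma \ref{tree}(5), every $e\in E_d$ is generated by indiscernibles below $d$. So (I3) shows that, for all such $e$, we have $d\in A_e$ if and only if $A_e\in\mu$. This proves \eqref{diag}, which implies normality and completeness.

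By Lemma \ref{tree}(2) and (3), for each $k$ there is a function $\tau$, definable over $L_\kappa$ without parameters, whose value is $b_k$ at every increasing tuple from $D$. Hence $b_k$ is the unique $\nu$ such that $\{\vec\beta:\tau(\vec\beta)=\nu\}\in\mu^l$. So $b_k$ is a rudimentary function of $L_\kappa$, and it belongs to $\Hull_1(\emptyset)$ as computed in $P^{\kappa+1}$. Let $s\in L_\alpha$ map $\R$ onto $E_0$, and put
\[a=\{(\nu,x)\in\lambda\times\R:P^{\kappa+1}\models\ev_1(s(x),\emptyset)=\nu\}.\]
Then $a\in P^{\kappa+2}$, and $a$ codes a partial map from $\R$ cofinally into $\lambda$. Since $L$ satisfies CH and $\lambda=\omega_2^L$, we have $a\notin L$. By Corollary \ref{firstlevel}, $a\notin P^{\kappa+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let
\[Y=\Hull_1^P(L_\alpha\cup\{L_\alpha\}\cup\{P^{\kappa+\iota}:\iota<\eta\}),\]
let $\sigma\colon M\to Y$ invert the collapse, and let $\sigma(\bar\kappa)=\kappa$. Then $M$ is a real premouse with measure $\bar\mu$ on $\bar\kappa>\alpha$. Moreover $\sigma(M^{\bar\kappa+\iota})=P^{\kappa+\iota}$ for $\iota<\eta$, and $\hgt(M)=\bar\kappa+\eta$.

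(1) The set $a$ of Lemma \ref{newset} is in $Y$ by (J1), and the collapse does not move it. So $a\in M^{\bar\kappa+2}\setminus M^{\bar\kappa+1}$. Suppose that $M^{\bar\kappa+2}$ were acceptable above the reals. Taking $\delta=\lambda$, $u=L_\alpha$ and $\xi=\omega_3^L$, we would obtain a map from $\xi\times\R$ onto $\pow(\xi\times\R)\cap L_\alpha$. In $L$ these sets have sizes $\omega_3^L$ and $\alpha$, respectively. This contradicts the fact that $\alpha$ is a cardinal of $L[\mathcal G]$.

(2) Suppose that $H\in\bar\mu\cap M^{\bar\kappa+\iota}$, where $\iota<\eta$, and that $\otp(H)<\eta$. Since $\eta$ is indecomposable, $\bar\kappa+\iota+\otp(H)<\hgt(M)$. Lemma \ref{room} then gives $\otp(H)=\bar\kappa$, a contradiction.

(3) Every $B\subseteq\kappa^l$ in $Y$ is definable over $P$ from values of constant names. By Lemma \ref{invariant} it is a $\zeta$-invariant relation. All increasing $l$-tuples from $D^{(\zeta)}$ have index sets of the same $\zeta$-type. Hence, for any one such tuple $\vec c$, we have $B\in\mu^l$ if and only if $\vec c\in B$. Let $\la c_i:i<\eta\ra$ enumerate $D^{(\zeta)}$. It follows that
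\[\pi_{0\eta}(f)(\bar\kappa_{i_1},\dots,\bar\kappa_{i_l})\longmapsto\sigma(f)(c_{i_1},\dots,c_{i_l})\]
is a well-defined, membership-preserving map from $M_\eta$ into $P$. So $M_\eta$ is well-founded.
\end{proof}

\subsection*{A final note}
For the analysis of scales in $K(\R)$, Cunningham also needs to know that a set of reals which first appears in $M^{\gamma+1}$ is definable over $M^\gamma$. He proves this for iterable $M$ in \cite[Lemma 4.11]{C06}. By Corollaries \ref{firstlevel} and \ref{definable}, the same conclusion holds for every bounded set in every thick premouse above any $X$.

\end{document}
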